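\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Optimal bounds on energy multipoles\\
without masslessness and in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A consistent hierarchy of energy correlators is an average over events. Belin, Borak,
Henriksson, Piron and Zhiboedov used this fact to find the exact range of the multipoles
$(C_2,C_3)$ for massless radiation, $C_1=0$, in $d=3,4$, and of the ratios
$(C_{222}/C_2,C_{224}/C_2)$ in $d=4$. We lift these restrictions. In every dimension we
determine the largest $C_3$ compatible with arbitrary values of $C_1$ and $C_2$. The bound is
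given by explicit families of linear inequalities, and a mixture of two equiangular events
always attains it. In $d=3,4$ we also find the optimal lower bound, and hence the complete
three-dimensional region of $(C_1,C_2,C_3)$. For the three-point correlator we find the
complete region of $(C_2,C_{222},C_{224})$ in every $d\ge4$. All derivations are analytic.
\end{abstract}

\section{Introduction}

Energy correlators record how the energy released in a collision is shared among directions
on the celestial sphere \cite{HM}. Their multipoles can be measured at a collider, and in a
conformal field theory they are sums over OPE data. Universal bounds on the multipoles
therefore constrain both kinds of theory.

Belin, Borak, Henriksson, Piron and Zhiboedov \cite{BBHPZ} showed that a pointwise positive,
permutation-symmetric and energy-conserving hierarchy of correlators obeys \emph{the event
distribution formula}. With the total energy set to one, it reads
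\begin{equation}\label{eq:edf}
\av{\mathcal E(f_1)\cdots\mathcal E(f_N)}
=\int\sigma(d\ve)\prod_{i=1}^N\int_{S^{d-2}}f_i\,d\ve .
\end{equation}
An \emph{event} $\ve$ is a probability measure on the sphere, and $\sigma$ is a probability
measure on events. Conversely, every $\sigma$ defines such a hierarchy. We call a set of
multipole values \emph{realizable} if it comes from some $\sigma$. Finding the realizable
region has two parts:
\begin{itemize}
\item \emph{Exclusion}: prove inequalities that hold on each event and survive averaging.
\item \emph{Saturation}: construct events that reach every point of the resulting boundary.
\end{itemize}
Once both are done, no positivity condition on any number of detectors can improve the bounds.

Bounds on the two-point multipoles $C_J$ go back to Fox and Wolfram \cite{FW}. The
consequences of positivity of the two-point function were developed in \cite{DKPZZ,MMSWX},
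and \cite{MMSWX} includes an outer bound on $(C_1,C_2,C_3)$. The paper \cite{BBHPZ} showed
that \eqref{eq:edf} is strictly stronger. It obtained the exact $(C_2,C_3)$ region in $d=3,4$
under the masslessness condition $C_1=0$, and the exact region of
$(C_{222}/C_2,C_{224}/C_2)$ in $d=4$. Three-point bounds in other dimensions were listed
there as an open problem. More recently, Ricci, Riembau and Son \cite{RRS} arranged the
constraints in $d=3,4$ into a tower of positive matrices and included spinning sources. They
approach the allowed regions numerically from inside and outside, mainly for massless
radiation. To our knowledge, the exact region has not been found for $C_1\ne0$ or for $d>4$.

The condition $C_1=0$ fails in any theory with massive particles, QCD included. It is also
essential to the argument of \cite{BBHPZ}, which uses the vanishing of the first moment of
each event. Our way around this is to lift the event to a sphere of one higher dimension.
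There the first and second moments form a single matrix, and the problem reduces to an
inequality for elementary symmetric polynomials of its eigenvalues.

\subsection{Main results}

\begin{enumerate}
\item For every $d\ge3$ and every realizable $(C_1,C_2)$, we find the maximum of $C_3$
(Theorem~\ref{thm:upper}). It is attained by mixing two events, each made of equal-energy
particles at equal mutual angles. In $d=4$, two members of the new families of inequalities
are
\begin{equation}\label{eq:intro}
C_3\le\frac76(5-C_2)+\frac{49}{6}C_1,\qquad
C_3\le\frac{35}{9}+\frac{7}{18}C_2+\frac{133}{72}C_1 .
\end{equation}
At $C_1=0$ they become the two bounds of \cite{BBHPZ}.

\item For $d=3,4$ we also find the minimum of $C_3$ (Theorem~\ref{thm:lower}). This gives
necessary and sufficient conditions for $(C_1,C_2,C_3)$ to be realizable. The $(C_2,C_3)$
regions of \cite{BBHPZ} are the faces $C_1=0$ of these bodies.

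\item For massless radiation in any $d$, the exact $(C_2,C_3)$ region is a polygon with $d$
vertices: the uniform event and the regular simplices, see \eqref{eq:polygon}.

\item For every $d\ge4$ we find the exact region of $(C_2,C_{222},C_{224})$
(Theorem~\ref{thm:three}), and from it the optimal bounds \eqref{eq:ratios} on the two ratios.
\end{enumerate}

Section~\ref{sec:moments} fixes notation. Sections~\ref{sec:two} and~\ref{sec:three} treat the
two- and three-point correlators. The longer derivations are in the Appendices.

\section{Multipoles as moments of events}\label{sec:moments}

Put $n=d-1$, so that directions are unit vectors $x\in\mathbb R^n$. Let $P_J$ be the
Gegenbauer polynomials normalized by $P_J(1)=1$, and let $N_J$ be the number of spin-$J$
harmonics, so $N_J=2J+1$ in $d=4$. As in \cite{BBHPZ}, the two-point correlator is
$1+\sum_{J\ge1}C_JP_J(\cos\theta)$.

Draw an event from $\sigma$, draw two independent directions $x,x'$ from it, and set
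$t=x\cdot x'$. We write $\av{\cdot}$ for the full average and $\E$ for the average within one
event. Then $F_J\equiv C_J/N_J=\av{P_J(t)}$. In terms of $a_j=\av{t^j}$,
\begin{equation}\label{eq:Fa}
F_1=a_1,\qquad F_2=\frac{na_2-1}{n-1},\qquad F_3=\frac{(n+2)a_3-3a_1}{n-1}.
\end{equation}
All multipoles below are linear in $\sigma$, so the realizable regions are convex. They are
also unchanged when an event is rotated or reflected. Any mixture we construct can therefore
be made rotation invariant by averaging over orientations.

Three elementary facts will be used. First, let $u$ be the component of $x$ along a fixed
axis. The addition theorem and the Cauchy--Schwarz inequality give, on one event,
\begin{equation}\label{eq:zonal}
|\E P_J(u)|\le\sqrt{F_J},
\end{equation}
with equality if the event is axisymmetric. Second, \emph{symmetrizing} an event, that is,
replacing it by its average with its image under $x\to-x$, sets $F_1=F_3=0$ and preserves
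$F_2$.

Third, let $M=\E\,xx^T$ have largest eigenvalue $\lambda$. On one event
$a_1=|\E x|^2\le\lambda$, and $a_2=\Tr M^2\ge\lambda^2+(1-\lambda)^2/(n-1)$. Writing
$z_+=\max(z,0)$, we get
\begin{equation}\label{eq:base}
a_1\ge0,\qquad \frac1n+\frac{n}{n-1}\Big(a_1-\frac1n\Big)_+^2\le a_2\le1 .
\end{equation}
This set is convex, so \eqref{eq:base} holds for every $\sigma$.

\paragraph{Equiangular events.}
Let $\ve_{k,c}$ consist of $k$ particles of energy $1/k$ with all pairwise inner products equal
to $c$. It exists for $2\le k\le n$ and $-\frac1{k-1}\le c\le1$; at $c=1$ it is a single
particle. The regular simplex $S_k=\ve_{k+1,-1/k}$ exists for $1\le k\le n$, and $S_1$ is the
back-to-back event. Their moments are
\begin{equation}\label{eq:events}
\ve_{k,c}:\quad a_j=\frac{1+(k-1)c^j}{k},\qquad\qquad
S_k:\quad(a_1,a_2,a_3)=\Big(0,\frac1k,\frac{k-1}{k^2}\Big).
\end{equation}

\section{Bounds on the two-point multipoles}\label{sec:two}

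\subsection{The upper bound on $C_3$}

Pointwise positivity of the two-point function gives the familiar moment condition
\begin{equation}\label{eq:U0}
\av{(1-t)(t-c)^2}\ge0\qquad\text{for all real }c .
\end{equation}
For suitable negative $c$, the hierarchy supplies a nonzero right-hand side. Define the
intervals $I_k=[\frac1k,\frac1{k-1}]$ for $2\le k<n$, and $I_n=(0,\frac1{n-1}]$.

\begin{theorem}\label{thm:upper}
Let $d\ge3$. For $2\le k\le n$ and $b\in I_k$, every event distribution satisfies
\begin{equation}\label{eq:Uk}
\av{(1-t)(t+b)^2}\;\ge\;\frac{(kb-1)^2}{kb\,\big(2-(k-1)b\big)}
\left[\frac{(1+b)^2}{k}-\av{(t+b)^2}\right].
\end{equation}
Every pair $(a_1,a_2)$ obeying \eqref{eq:base} is realizable. For each such pair, the largest
$a_3$ allowed by \eqref{eq:U0} and \eqref{eq:Uk} is attained by a mixture of at most two of
the events \eqref{eq:events}.
\end{theorem}

Both \eqref{eq:U0} and \eqref{eq:Uk} are linear in $(a_1,a_2,a_3)$ and bound $a_3$ from above.
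For $n=3$, the choices $(k,b)=(2,1)$ and $(3,\frac12)$ give \eqref{eq:intro}.

\subsection{Derivation from a lifted event}

By linearity it is enough to prove \eqref{eq:Uk} on one event. Set $\tau=b/(1+b)$ and map each
direction to the unit vector
\begin{equation}
X=\big(\sqrt\tau,\ \sqrt{1-\tau}\,x\big)\in\mathbb R^{n+1},\qquad
K\equiv X\cdot X'=\frac{t+b}{1+b}.
\end{equation}
All lifted directions satisfy $v\cdot X=\sqrt\tau$ for one fixed unit vector $v$. Work in an
orthonormal basis in which $\E X_iX_j=\lambda_i\delta_{ij}$, so that $\sum_i\lambda_i=1$. Put
$T_{ijl}=\E X_iX_jX_l$ and
\begin{equation}
D=\E K^2(1-K)=\sum_i\lambda_i^2-\sum_{i,j,l}T_{ijl}^2,\qquad
\Delta=\frac1k-\E K^2=\frac1k-\sum_i\lambda_i^2 .
\end{equation}
Define also
\begin{equation}
\eta=(k+1)\tau-1=\frac{kb-1}{1+b},\qquad
\Phi(\lambda)=k\,\frac{2-(k+1)\lambda}{1-\lambda}.
\end{equation}
The function $\Phi$ is concave for $\lambda<1$, and $\Phi(\tau)=k(2-(k-1)b)\ge k$. After
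division by $(1+b)^3$, the claim \eqref{eq:Uk} becomes
\begin{equation}\label{eq:goal}
\tau D\ge\frac{\eta^2\Delta}{\Phi(\tau)} .
\end{equation}
Since $D\ge0$, we may assume $\Delta>0$. Then at least $k+1$ of the $\lambda_i$ are positive.
If $\lambda_i=0$ then $X_i=0$ almost surely, and we omit such indices from sums that contain
$1/\lambda_i$.

\paragraph{A sum of squares.}
The functions $X_i/\sqrt{\lambda_i}$ are orthonormal, so Bessel's inequality gives
$\E X_j^2X_l^2\ge\sum_iT_{ijl}^2/\lambda_i$. Multiply by $\lambda_l$ and sum over $j$ and $l$.
The result is $\sum_l\lambda_l^2\ge\sum_{i,j,l}(\lambda_l/\lambda_i)T_{ijl}^2$. Symmetrizing in
$i\leftrightarrow l$,
\begin{equation}\label{eq:sos}
D\ge\sum_{i,j,l}\frac{(\lambda_i-\lambda_l)^2}{2\lambda_i\lambda_l}T_{ijl}^2
\ge\sum_{i\ne j}\frac{(\lambda_i-\lambda_j)^2}{\lambda_i\lambda_j}T_{ijj}^2 .
\end{equation}
This step adapts the projection argument used in \cite{BBHPZ} for centered events. The
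analogous remainder is discarded there. Here we keep it and bound it from below.

\paragraph{A sum rule.}
The identities $v\cdot X=\sqrt\tau$ and $|X|^2=1$ imply
\begin{equation}\label{eq:traces}
\sum_iv_iT_{ijj}=\sqrt\tau\,\lambda_j,\qquad
\sum_jT_{ijj}=\E X_i=\frac{\lambda_iv_i}{\sqrt\tau}.
\end{equation}
Let $e_{k+1}>0$ be the elementary symmetric polynomial of degree $k+1$ in the $\lambda_i$, and
define
\begin{equation}
f_i=\frac{\partial_ie_{k+1}}{e_{k+1}},\qquad
h_{ij}=\frac{\partial_i\partial_je_{k+1}}{e_{k+1}},\qquad
\pi_i=\lambda_if_i,\qquad
\zeta=\sum_iv_i^2(1-\pi_i).
\end{equation}
Then $0\le\pi_i\le1$, $\sum_i\pi_i=k+1$, $\zeta\ge0$ and
$f_j-f_i=(\lambda_i-\lambda_j)h_{ij}$. From \eqref{eq:traces},
\begin{equation}
\sum_{i\ne j}v_iT_{ijj}(\lambda_i-\lambda_j)h_{ij}
=\sum_{i,j}v_iT_{ijj}(f_j-f_i)=\frac{\eta+\zeta}{\sqrt\tau}.
\end{equation}
The Cauchy--Schwarz inequality and \eqref{eq:sos} now eliminate the third moments:
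\begin{equation}\label{eq:CS}
(\eta+\zeta)^2\le\tau D\sum_iv_i^2W_i,\qquad
W_i=\lambda_i\sum_{j\ne i}\lambda_jh_{ij}^2 .
\end{equation}

\paragraph{An inequality for the spectrum.}
In Appendix~\ref{app:spectrum} we prove that any probability vector $(\lambda_i)$ with
$\Delta>0$ obeys
\begin{equation}\label{eq:spectrum}
\Delta\,W_i\le\Phi(\lambda_i)+2k^2(1-\pi_i)\qquad\text{for each }i .
\end{equation}
Average this with the weights $v_i^2$. Since $\sum_iv_i^2\lambda_i=\tau$ and $\Phi$ is concave,
$\Delta\sum_iv_i^2W_i\le\Phi(\tau)+2k^2\zeta$. Together with \eqref{eq:CS}, this gives
\begin{equation}\label{eq:almost}
\tau D\ge\frac{(\eta+\zeta)^2\,\Delta}{\Phi(\tau)+2k^2\zeta}.
\end{equation}
If $k=n$, then $e_{k+1}$ is the product of all the eigenvalues. Hence $\pi_i=1$ and $\zeta=0$,
and \eqref{eq:almost} is \eqref{eq:goal}. If $k<n$, then $b\in I_k$ means $0\le\eta\le1/k$.
Thus $\Phi(\tau)\ge k\ge k^2\eta$, and
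\begin{equation}
(\eta+\zeta)^2\Phi(\tau)\ge(\eta^2+2\eta\zeta)\Phi(\tau)\ge\eta^2\big(\Phi(\tau)+2k^2\zeta\big).
\end{equation}
Again \eqref{eq:goal} follows. This proves \eqref{eq:Uk}.

\subsection{Saturation by atomic events}

Both sides of \eqref{eq:Uk} vanish on $\ve_{k,-b}$. On $S_k$ the left side is $(b-1/k)^2$ and
the square bracket is $b(2-(k-1)b)/k$, so equality holds again. We thus have two kinds of
extremal mixtures:
\begin{enumerate}
\item[(i)] $\ve_{k,c}$ with a single particle, which saturates \eqref{eq:U0};
\item[(ii)] $\ve_{k,-b}$ with $S_k$, which saturates \eqref{eq:Uk}.
\end{enumerate}
For $k=n$ we include $b=0$ in (ii). These mixtures have $a_2=1/n$. At that value of $a_2$ the
limit $b\to0$ of \eqref{eq:Uk} is $a_3\le(n-1)/n^2+a_1/n$, which they saturate. It remains to
show that (i) and (ii) cover every pair in \eqref{eq:base}.

If $a_1=1$, then $a_2=1$ and we take a single particle. Otherwise, since $a_1^2\le a_2\le1$,
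there are unique $c\in[-1,1)$ and $w<1$ such that
\begin{equation}
a_1=w+(1-w)c,\qquad a_2=w+(1-w)c^2,\qquad\text{namely}\quad 1+c=\frac{1-a_2}{1-a_1}.
\end{equation}
Let $k$ be the largest integer in $\{2,\dots,n\}$ with $c\ge-1/(k-1)$. If $w\ge1/k$, the pair is
realized by (i).

Suppose $w<1/k$. The events $\ve_{k,c}$ lie on the parabola
$a_2=q(a_1)\equiv\frac1k+\frac{k}{k-1}(a_1-\frac1k)^2$. At fixed $c$, the difference
$a_2-q(a_1)$ is a strictly concave quadratic in $w$ with zeros at $w=1/k$ and $w=1$. Hence
$a_2<q(a_1)$. For $k=n$, the condition \eqref{eq:base} then gives $a_1<1/n$ and $a_2\ge1/n$.
For $k<n$ we have $c<-1/k$, which gives $a_1<1/k$ and $a_2-\frac1k\ge\frac{k-1}{k}a_1$.

In the $(a_1,a_2)$ plane, the ray from $S_k$ through $\ve_{k,-b}$ has slope
$(k-1)b^2/(1-(k-1)b)$. This increases from $0$ at $b=0$, through $\frac{k-1}{k}$ at
$b=\frac1k$, to $\infty$ at $b=\frac1{k-1}$. Our pair therefore lies on one of these rays, with
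$b$ in the closure of $I_k$. In the strip $0\le a_1\le1/k$, the difference $a_2-q(a_1)$
increases along the ray and vanishes at $\ve_{k,-b}$. So the pair lies between $S_k$ and
$\ve_{k,-b}$, and it is realized by (ii). This completes the proof of Theorem~\ref{thm:upper}.

For $b\ne1/k$, a nontrivial mixture of type (ii) has two distinct values of $t$ below $1$. It
cannot saturate \eqref{eq:U0}, so at all such pairs the new bound is strictly stronger.

\subsection{The lower bound and the complete region in $d=3,4$}

A large dipole can also force $C_3$ to be positive. The relevant events are axisymmetric. By a
\emph{ring} we mean the uniform event at a fixed value of $u$; in $d=3$ it has two particles.
Define
\begin{equation}
m=\sqrt{F_1},\qquad \ell=\frac{1+(n-1)\sqrt{F_2}}{n},\qquad
\mu=\frac{3\sqrt{F_1}-(n-1)\sqrt{F_3}}{n+2}.
\end{equation}
The condition \eqref{eq:base} says that $F_1,F_2\ge0$ and $m^2\le\ell\le1$. Let $s_*=3/(n+2)$,
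so that $P_3(\sqrt{s_*})=0$. Let $\rho(s)=(1-P_2(\sqrt s)^2)/s$, which decreases on $(0,1]$.

\begin{theorem}\label{thm:lower}
Let $d=3$ or $4$. A triple $(F_1,F_2,F_3)$ is realizable if and only if it satisfies
\eqref{eq:base}, \eqref{eq:U0}, \eqref{eq:Uk}, $F_3\ge0$, and
\begin{align}
(1-m)(\ell-\mu)&\ge(m-\ell)_+^2,\label{eq:L1}\\
F_3&\ge\frac{P_3(\sqrt s)^2}{s}\,F_1\quad\text{whenever }
1-F_2=\rho(s)F_1\text{ with }s_*<s\le1.\label{eq:L2}
\end{align}
\end{theorem}

\paragraph{Necessity.}
On one event choose the axis along $\E x$. Then $\E u=m$, and \eqref{eq:zonal} gives
$\E u^2\le\ell$ and $\E u^3\ge\mu$. For $u_0\ge0$, positivity of $\E(1-u)(u-u_0)^2$ implies
\begin{equation}\label{eq:L1lin}
(\ell-\mu)-2u_0(m-\ell)+u_0^2(1-m)\ge0 .
\end{equation}
This has the form $F_1\le(\alpha_0+\alpha_2\sqrt{F_2}+\alpha_3\sqrt{F_3})^2$ with positive
constants $\alpha_j$. The right side is concave in $(F_2,F_3)$, so \eqref{eq:L1lin} also holds
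for mixtures. If $m>\ell$, the choice $u_0=(m-\ell)/(1-m)$ gives \eqref{eq:L1}. If $m\le\ell$,
then \eqref{eq:L1} is trivial because $\mu\le m$. We derive \eqref{eq:L2} in
Appendix~\ref{app:lower}.

\paragraph{Saturation.}
By Theorem~\ref{thm:upper} and convexity, it suffices to saturate one of the lower bounds on
$F_3$ at each $(F_1,F_2)$. We may assume $m<1$. Consider axisymmetric events with $\E u=m$ and
$\E u^2=\ell$; they have the required $F_1$ and $F_2$. A ring together with a particle at the
pole $u=\pm1$ realizes these two moments, with third moment
\begin{equation}
m_\pm=\ell m\pm\frac{(1-\ell)(\ell-m^2)}{1\mp m}.
\end{equation}
Convex combinations of these two measures are single events, and give every
$\E u^3\in[m_-,m_+]$. They have $\sqrt{F_3}=\frac{n+2}{n-1}|\E u^3-s_*m|$. There are three
cases.
\begin{itemize}
\item If $m_-\le s_*m\le m_+$, then $F_3=0$ is attained.

\item If $m_+<s_*m$, then $m>\ell$, because $m_+-m=(\ell-m)(1-\ell)/(1-m)$. The event with
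$\E u^3=m_+$ has $\mu=m_+=\ell-(m-\ell)^2/(1-m)$, so it saturates \eqref{eq:L1}.

\item If $s_*m<m_-$, then $m>0$ and $\ell>s_*$, since $m_-\le\ell m$. Moreover
$(1-F_2)/F_1\ge\rho(\ell)$. If this ratio equals $\rho(s)$ with $s_*<s\le\ell$, mix $S_1$ with
the ring $u=\sqrt s$, giving the ring the weight $F_1/s=(1-F_2)/(1-P_2(\sqrt s)^2)\le1$. This
saturates \eqref{eq:L2}. Otherwise the ratio is at least $\rho(s_*)$. The mixture of $S_1$ and
the ring $u=\sqrt{s_*}$ with the given $F_2$ then has $F_3=0$ and at least the required $F_1$.
Symmetrizing a fraction of its events lowers $F_1$ to the required value.
\end{itemize}
This proves Theorem~\ref{thm:lower}.

\subsection{Examples: massless theories and LEP}

At $a_1=0$ the extremal mixtures are those of consecutive simplices $S_{k-1}$ and $S_k$, while
symmetrized events reach $a_3=0$. In every dimension the exact massless region is therefore
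$\frac1n\le a_2\le1$ together with
\begin{equation}\label{eq:polygon}
0\le a_3\le\Big(1-\frac1k-\frac1{k-1}\Big)a_2+\frac1{k(k-1)},\qquad k=2,\dots,d-1 .
\end{equation}
In the $(F_2,F_3)$ plane its vertices are the origin and the points
\begin{equation}
\Big(\frac{d-1-k}{k(d-2)},\ \frac{(d+1)(k-1)}{k^2(d-2)}\Big),\qquad k=1,\dots,d-1 .
\end{equation}
For $d=3,4$ these are the triangle and the quadrilateral of \cite{BBHPZ}.

Even a small dipole changes the bound appreciably. For QCD at the $Z$ pole, \cite{MMSWX}
quotes the central values $F_1=0.056$, $F_2=0.742$ and $F_3=0.092$. At this $(F_1,F_2)$, the
condition \eqref{eq:U0} gives $F_3\le0.41$. The optimal bound is \eqref{eq:Uk} with $k=2$ and
$b\approx0.87$, and it gives $F_3\le0.37$. The massless formula $F_3\le\frac56(1-F_2)$ would
give $0.215$, so neglecting $F_1$ would exclude consistent correlators.

\section{Bounds on the three-point multipoles}\label{sec:three}

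Let $d\ge4$. We define $C_{J_1J_2J_3}$ as in \cite{BBHPZ}. The projection formula given there
is equivalent to
\begin{equation}
F_{J_1J_2J_3}\equiv\frac{C_{J_1J_2J_3}}{N_{J_1}N_{J_2}N_{J_3}}
\;\propto\;\int\sigma(d\ve)\int d\Omega_r\prod_{i=1}^3\E P_{J_i}(x\cdot r).
\end{equation}
For even spins, the constant is fixed by $F_{J_1J_2J_3}=1$ on the back-to-back event.

\subsection{Event moments}

Let $p_2=\av{\Tr M^2}$, $p_3=\av{\Tr M^3}$ and $R=\av{\E(x^TMx)^2}$. For $2\le k\le n$ define
\begin{equation}
A_k=p_2-\frac1k,\quad B_k=p_3-\frac{3p_2}{k}+\frac2{k^2},\quad
R_k=R-\frac{2p_2}{k}+\frac1{k^2},\quad c_k=\frac{k-2}{\sqrt{k(k-1)}} .
\end{equation}
With $Q=M-\frac1n\mathbf 1$, the quantities $A_n$, $B_n$, $R_n$ are the averages of $\Tr Q^2$,
$\Tr Q^3$ and $\E(x^TQx)^2$.

We have $\E P_2(x\cdot r)\propto r^TQr$, and the integral of $(r^TQr)^3$ is proportional to
$\Tr Q^3$. Integrating $(r^TQr)^2$ against $P_4(x\cdot r)$ extracts its spin-four part,
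\[
(x^TQx)^2-\frac{4\,x^TQ^2x}{n+4}+\frac{2\Tr Q^2}{(n+2)(n+4)} .
\]
Using $\E\,x^TQ^2x=\Tr Q^3+\frac1n\Tr Q^2$ and normalizing on $S_1$, we obtain
\begin{equation}\label{eq:dict}
\begin{gathered}
F_2=\frac{nA_n}{n-1},\qquad F_{222}=\frac{n^2B_n}{(n-1)(n-2)},\\
F_{224}=\frac{(n+2)(n+4)}{n^2-1}\Big(R_n-\frac{4B_n}{n+4}-\frac{2A_n}{n(n+2)}\Big).
\end{gathered}
\end{equation}
For $n=3$ this agrees with \cite{BBHPZ}. The map from $(p_2,p_3,R)$ to
$(C_2,C_{222},C_{224})$ is affine and invertible.

\subsection{The exact region of $(C_2,C_{222},C_{224})$}

\begin{theorem}\label{thm:three}
Let $d\ge4$. A triple $(p_2,p_3,R)$ is realizable if and only if
\begin{enumerate}
\item[(a)] $(p_2,p_3)$ lies in the polygon with vertices $(1/k,1/k^2)$, $k=1,\dots,n$;
\item[(b)] $p_2^2\le R\le p_3$;
\item[(c)] $B_k^2\le c_k^2A_kR_k$ holds for $k=n$, and also for any $3\le k<n$ such that
$\frac1k\le p_2\le\frac1{k-1}$ and $B_k<0$.
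\end{enumerate}
The region is the same with or without the condition $C_1=0$.
\end{theorem}

Necessity is proved in Appendix~\ref{app:three}. In $d=4$ it rests on event-level inequalities
already found in \cite{BBHPZ}. The conditions with $k<n$ first appear in $d=5$.

For sufficiency, note that any spectrum $(\lambda_i)$ of $M$ is realized by two symmetric
events. Particles at $\pm$ the $i$th basis vector, with energies $\lambda_i/2$, give $R=p_3$.
Equal-energy particles at $(\pm\sqrt{\lambda_1},\dots,\pm\sqrt{\lambda_n})$ give $R=p_2^2$.
Mixtures of the first kind saturate $R\le p_3$ over the whole polygon.

To saturate the lower bound on $R$ we use events of the second kind, with the spectra
\begin{equation}
\lambda^{(k)}(\xi)=\frac1k(1,\dots,1)+\frac{\xi}{\sqrt{k(k-1)}}(k-1,-1,\dots,-1),\qquad
-\frac1{\sqrt{k(k-1)}}\le\xi\le\sqrt{\frac{k-1}{k}} .
\end{equation}
Here there are $k$ entries, and the remaining $n-k$ eigenvalues are zero. These events have
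$(A_k,B_k,R_k)=(\xi^2,c_k\xi^3,\xi^4)$. The lower endpoint, $\xi=0$ and the upper endpoint give
the vertices $k-1$, $k$ and $1$ of the polygon. Given a point of the polygon, pick
$k\in\{2,\dots,n\}$ with $\frac1k\le p_2\le\frac1{k-1}$.
\begin{itemize}
\item If $B_k<-c_kA_k^{3/2}$, then (a) forces $k\ge3$ and $A_k>0$, and it places
$\xi=B_k/(c_kA_k)$ in the allowed range. Mixing $\lambda^{(k)}(\xi)$, with weight
$A_k/\xi^2<1$, and $\lambda^{(k)}(0)$ saturates (c).
\item If $B_n>c_nA_n^{3/2}$, the same construction with $k$ replaced by $n$ saturates (c).
\item Otherwise $p_3$ lies between its values on $\lambda^{(k)}(-\sqrt{A_k})$ and
$\lambda^{(n)}(\sqrt{A_n})$. Both spectra have the given $p_2$, so a mixture of them has
$R=p_2^2$.
\end{itemize}
Convexity fills in the intermediate values of $R$. All the events used have $C_1=0$.

\paragraph{Bounds on the ratios.}
Set $\mathsf x=F_{222}/F_2$ and $\mathsf y=F_{224}/F_2$. Through \eqref{eq:dict}, condition (c)
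with $k=n$ and the bound $R\le p_3$ become
\begin{equation}\label{eq:ratios}
\frac{(d-2)(d+1)(d+3)\,\mathsf x^2-4(d-3)(d+1)\,\mathsf x-2(d+3)}{d(d-1)^2}
\le\mathsf y\le\frac{(d-3)(d+1)\,\mathsf x+d+3}{d(d-1)} .
\end{equation}
In particular $-\frac1{d-2}\le\mathsf x\le1$. The events $\lambda^{(n)}(\xi)$ with $\xi\ne0$
trace the whole parabolic arc except for the point $\mathsf x=0$, and the set of realizable
ratios is convex. Hence \eqref{eq:ratios} is exactly its closure. For $d=4$ we have
$C_{222}/C_2=25\mathsf x$ and $C_{224}/C_2=45\mathsf y$, and we recover the region of
\cite{BBHPZ}.

\section{Conclusions}

In three and four dimensions we have determined everything that the hierarchy of energy
correlators implies for the first three two-point multipoles. In all dimensions we have found
the optimal upper bound on $C_3$ and the exact massless region, and in all $d\ge4$ the exact
region of $(C_2,C_{222},C_{224})$.

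Theorem~\ref{thm:upper} also has a purely geometric consequence. For all real $\alpha,\beta$,
the energy $\iint(t^3+\beta t^2+\alpha t)\,d\ve\,d\ve$ is maximized over probability measures
on the sphere by the uniform measure on an equiangular set. General results guarantee a
discrete optimizer for such potentials \cite{BGMPV,BBHPZ}, and the theorem identifies one.

Some questions remain open:
\begin{itemize}
\item For $d\ge5$ and $C_1\ne0$ we have not determined the complete lower bound on $C_3$. The
inequality \eqref{eq:L1} holds in every dimension, but we have proved \eqref{eq:L2} only for
$d=3,4$.
\item The lifted event controls moments through third order. Including $C_4$ would require
control of the fourth moments, which enter \eqref{eq:sos} only through a trace.
\item We do not know which level of the tower of \cite{RRS}, if any, implies \eqref{eq:Uk}.
The exact regions found here can serve as a test of its convergence.
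\end{itemize}

\appendix

\section{Derivation of \eqref{eq:spectrum}}\label{app:spectrum}

\paragraph{An inequality for elementary symmetric polynomials.}
Let $k\ge2$, and let $y$ be a probability vector with $\delta\equiv1-(k-1)\sum_jy_j^2>0$.
Discard its zero entries. At least $k$ entries remain, so $e_k(y)>0$. Set
\begin{equation}
g_j=\frac{\partial_je_k}{e_k},\qquad G=\sum_jy_jg_j^2,\qquad r=\frac{e_{k+1}}{e_k}.
\end{equation}
We claim that
\begin{equation}\label{eq:G}
G\ge k^2,\qquad \delta\,G\le k+k(k^2-1)r .
\end{equation}
The first bound is Jensen's inequality, since $\sum_jy_jg_j=k$.

For the second, recall that $\partial_ie_p-\partial_je_p=(y_j-y_i)\partial_i\partial_je_p$.
Thus both $g_j$ and $\partial_je_{k-1}$ are ordered oppositely to $y_j$. Multiply the identity
\begin{equation}\label{eq:rec}
\partial_je_k=e_{k-1}-y_j\,\partial_je_{k-1}
\end{equation}
by $y_j$ and sum. Chebyshev's sum inequality with weights $y_j$ gives
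\begin{equation}\label{eq:MM}
ke_k=e_{k-1}-\sum_jy_j^2\partial_je_{k-1}\ge e_{k-1}-(k-1)e_{k-1}\sum_jy_j^2=\delta\,e_{k-1}.
\end{equation}
This is the Moon--Moser inequality \cite{MM} for a complete multipartite graph.

Now put $\psi_j=k\big(1-(k-1)y_j\big)-\delta g_j$, so that $\sum_jy_j\psi_j=0$. By
\eqref{eq:rec},
\begin{equation}
\frac{\psi_j}{y_j}=\frac{k-\delta e_{k-1}/e_k}{y_j}-k(k-1)+\delta\,\frac{\partial_je_{k-1}}{e_k}.
\end{equation}
By \eqref{eq:MM}, this too is ordered oppositely to $y_j$. If the entries are listed in
increasing order of $y_j$, the $\psi_j$ are therefore first nonnegative and then nonpositive,
while the $g_j$ do not increase. Hence there is a number $g_*$ with $\psi_j(g_j-g_*)\ge0$ for
all $j$. It follows that $\sum_jy_j\psi_jg_j\ge0$, that is,
\begin{equation}
\delta\,G\le k^2-k(k-1)\sum_jy_j^2g_j .
\end{equation}
The first equality in \eqref{eq:MM}, with $k$ raised by one, gives
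$\sum_jy_j^2g_j=1-(k+1)r$. This proves \eqref{eq:G}.

\paragraph{Application to the spectrum.}
Fix $i$, and write $\lambda=\lambda_i$ and $\pi=\pi_i$. The case $\lambda=0$ is trivial, and
$\lambda<1$ because $\Delta>0$. Take $y_j=\lambda_j/(1-\lambda)$ for $j\ne i$, and let
$\omega=(1-k\lambda)/(1-\lambda)$. Direct substitution gives
\begin{equation}
\Phi(\lambda)=k(1+\omega),\qquad 1-\omega=\frac{(k-1)\lambda}{1-\lambda},\qquad
\Delta=\frac{(1-\lambda)^2}{k-1}\Big(\delta-\frac{\omega^2}{k}\Big).
\end{equation}
Thus $\Delta>0$ implies $\delta>0$ and $\omega^2<k$.

The polynomial $e_{k+1}$ of the full spectrum equals
$(1-\lambda)^k[\lambda e_k(y)+(1-\lambda)e_{k+1}(y)]$. Consequently
\begin{equation}
\pi=\frac{\lambda}{\lambda+(1-\lambda)r},\qquad
h_{ij}=\frac{\pi g_j}{\lambda(1-\lambda)},\qquad
W_i=\frac{\pi^2G}{\lambda(1-\lambda)} .
\end{equation}
In particular $\pi(k-1)r=(1-\pi)(1-\omega)$. Using both parts of \eqref{eq:G},
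\begin{equation}
\Delta W_i=\frac{\pi^2G\,(\delta-\omega^2/k)}{1-\omega}
\le\pi^2\,\frac{k(1-\omega^2)+k(k^2-1)r}{1-\omega}
=k\pi\big[\pi(1+\omega)+(k+1)(1-\pi)\big].
\end{equation}
The left side is positive, so the last bracket is positive, and we may drop the factor
$\pi\le1$ in front of it. This leaves
\begin{equation}
\Delta W_i\le k(1+\omega)+k(k-\omega)(1-\pi).
\end{equation}
Since $|\omega|<\sqrt k<k$, we obtain \eqref{eq:spectrum}.

\section{Derivation of \eqref{eq:L2}}\label{app:lower}

Together with $F_3\ge0$, the bound reads $F_3\ge F_1H\big((1-F_2)/F_1\big)$, where
\[
H(\rho(s))=\frac{\big((n+2)s-3\big)_+^2}{(n-1)^2}
\]
and $H=0$ beyond $\rho(s_*)$. The right side is set to zero at $F_1=0$. In $d=3$ we have
$\rho(s)=4(1-s)$. In $d=4$,
\begin{equation}
\rho(s)=\tfrac34\chi(s),\qquad\chi(s)=\frac1s+2-3s=(1-s)\Big(3+\frac1s\Big).
\end{equation}
In both cases $\rho$ is convex and decreasing, so its inverse is convex, and so is $H$. Hence
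$F_1H((1-F_2)/F_1)$ is jointly convex in $(F_1,F_2)$. It is enough to treat one event with
$F_1>0$.

\subsection{Three dimensions}

Here the claim is $\sqrt{F_1F_3}\ge F_1+F_2-1$. Represent directions by unit complex numbers
$z$, so that $F_J=|\E z^J|^2$. For independent $z,z'$,
\begin{equation}
\big|\E z\;\E z^3-(\E z^2)^2\big|=\tfrac12\big|\E\,zz'(z-z')^2\big|
\le\tfrac12\E|z-z'|^2=1-F_1 .
\end{equation}
The triangle inequality gives the claim.

\subsection{Four dimensions}

Choose the axis along an eigenvector of $M$ with the largest eigenvalue $\lambda=1-\nu$. Let
$w=x_1+ix_2$ be the transverse coordinate, so that $|w|^2=1-u^2$ and $\E\,uw=0$. In this
subsection we use the notation
\begin{equation}
m=\E u\ge0,\quad m_3=\E u^3,\quad p=|\E w|^2,\quad Z=\E w^2,\quad Z'=\E\,uw^2 .
\end{equation}
The addition theorem gives
\begin{equation}\label{eq:add}
F_1=m^2+p,\quad \tfrac43(1-F_2)=\lambda\chi(\lambda)-|Z|^2,\quad
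F_3\ge\tfrac14(5m_3-3m)^2+\tfrac{15}4|Z'|^2 .
\end{equation}
Assume that $\frac43(1-F_2)=\chi F_1$, where $\chi\equiv\chi(s)$ and $\frac35<s\le1$. Then
$\chi<\chi(\frac35)=\frac{28}{15}$. With $h=(5s-3)/2\in(0,1]$, we must show that
$F_3\ge h^2F_1$.

\paragraph{Preliminary bounds.}
We have $F_1\le\lambda$ and $\chi F_1=2(1-\Tr M^2)\ge2\nu$. Since $\chi<2$, this forces
$\lambda>\frac12$. Next, $|Z|\le\nu$ and \eqref{eq:add} give $\chi F_1\ge4\lambda\nu$, and hence
$\chi\ge4\nu$. Also $\chi\le5(1-s)$. Therefore
\begin{equation}\label{eq:pre}
\nu\le\tfrac12\chi F_1,\qquad F_1\ge\tfrac{15}7\lambda\nu,\qquad
h\le1-\tfrac12\chi\le1-2\nu\le\lambda^2 .
\end{equation}
Apply Bessel's inequality to the constant function, using $u$ and the transverse component of
$x$ along $\E w$, which are orthogonal. It gives $p\le\nu(1-m^2/\lambda)$. Combined with the
second bound in \eqref{eq:pre}, this yields
\begin{equation}
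(2\lambda-1)m^2\ge\tfrac17\lambda\nu(15\lambda-7)\ge2\nu^2(2\lambda-1).
\end{equation}
The last step holds because $43\lambda^2-49\lambda+14$ has negative discriminant. Thus
\begin{equation}\label{eq:mnu}
m\ge\sqrt2\,\nu\ge\tfrac75\nu .
\end{equation}
If $m_3\ge m$, then $F_3\ge m^2\ge F_1-\nu\ge hF_1\ge h^2F_1$ by \eqref{eq:pre}, and we are
done. From now on $m_3<m$, and so $m<1$.

\paragraph{The non-axisymmetric terms.}
Let $u_1=(m+\lambda)/(1+m)\ge\lambda$ and $y=\lambda-m^2\ge0$, and define
\begin{equation}\label{eq:V}
V=\E(1+u)(u-u_1)^2=m_3-\lambda m+\frac{\nu y}{1+m}\ge0 .
\end{equation}
The same inequality for $-u$ gives $m_3\le\lambda m+\nu y/(1-m)$, that is,
\begin{equation}\label{eq:Vup}
\nu y\ge\tfrac12(1-m^2)V .
\end{equation}
We have $u_1\E w=-\E(u-u_1)w$ and $Z'-u_1Z=\E(u-u_1)w^2$. The Cauchy--Schwarz inequality then
gives
\begin{equation}\label{eq:pZ}
u_1^2\,p\le V\,\E(1-u)=(1-m)V,\qquad
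|Z'-u_1Z|^2\le V\,\E(1+u)(1-u)^2\le\nu V,
\end{equation}
where we used $\E(1+u)(1-u)^2=\nu-m+m_3$. For any complex $A,B$ one has
$|A|^2-3|B|^2\le\frac32|A-B|^2$. Hence
\begin{equation}\label{eq:ZZ}
|Z|^2-\frac{3|Z'|^2}{u_1^2}\le\frac{3\nu V}{2u_1^2}.
\end{equation}

\paragraph{Combining the estimates.}
Set $\kappa=-\chi'(s)=3+1/s^2\in[4,6)$ and $\beta=5h/\kappa$. We need three facts.
\begin{itemize}
\item Expanding the square gives $\frac14(5m_3-3m)^2\ge h^2m^2+5hm(m_3-sm)$.
\item By \eqref{eq:pre}, $\frac{15}{4\beta}=\frac{3\kappa}{4h}\ge\frac{3}{u_1^2}$.
\item By convexity of $\chi$, we have
$\chi+h^2/\beta=\chi(s)+\frac\kappa2(s-\frac35)\le\frac{28}{15}$.
\end{itemize}
Add the vanishing quantity $\lambda\chi(\lambda)-|Z|^2-\chi F_1$ to $(F_3-h^2F_1)/\beta$. With
\eqref{eq:add}, these facts give
\begin{equation}\label{eq:comb}
\frac{F_3-h^2F_1}{\beta}\ge I-\frac{28}{15}\,p-\Big(|Z|^2-\frac{3|Z'|^2}{u_1^2}\Big),
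\qquad I=\kappa m(m_3-sm)+\lambda\chi(\lambda)-\chi m^2 .
\end{equation}
Eliminating $m_3$ by \eqref{eq:V},
\begin{equation}
I=\kappa mV+m^2\big[\chi(\lambda)-\chi(s)+\kappa(\lambda-s)\big]
+\nu y\Big[3+\frac1\lambda-\frac{\kappa m}{1+m}\Big].
\end{equation}
The first bracket is nonnegative by convexity. The second is at least $4-\kappa m/(1+m)>0$. So
\eqref{eq:Vup} and $\kappa\ge4$ give
\begin{equation}
I\ge(1+m)\Big[\frac{\kappa m}{2}+2(1-m)\Big]V\ge2(1+m)V .
\end{equation}
Finally, $(1+m)u_1^2=(1+m-\nu)^2/(1+m)\ge1+m-2\nu$. Inserting \eqref{eq:pZ} and \eqref{eq:ZZ}
into \eqref{eq:comb}, and then using \eqref{eq:mnu}, we find
\begin{equation}
\frac{F_3-h^2F_1}{\beta}
\ge\frac{V}{u_1^2}\Big[\frac2{15}+\frac{58}{15}m-\frac{11}2\nu\Big]
\ge\frac{V}{u_1^2}\Big[\frac2{15}-\frac{13}{150}\nu\Big]\ge0 .
\end{equation}
This proves \eqref{eq:L2} in $d=4$.

\section{Derivation of the three-point bounds}\label{app:three}

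On one event, $p_2$ and $p_3$ are power sums of the eigenvalues $\lambda_i$ of $M$. Their joint
range is known, see \cite{ABDR}, and the convex-hull argument is due to Bollob\'as \cite{Bol}.
We include the short proofs that we need.

\paragraph{Condition (a).}
Take a maximizer of a linear function of $(p_2,p_3)$ that has the fewest nonzero eigenvalues.
When two eigenvalues vary with fixed sum, the function is affine in their product. If two
nonzero eigenvalues differed, their product would be interior to its range, so the function
would be constant along this variation. We could then merge them, contradicting minimality.
Thus the nonzero eigenvalues are equal, which gives a vertex $(1/k,1/k^2)$.

\paragraph{Condition (b).}
On one event $\E\,x^TMx=p_2$, so $R\ge p_2^2$. Also $(x^TMx)^2\le x^TM^2x$, so $R\le p_3$. Both
inequalities survive averaging. The first also gives $R_k\ge A_k^2$ on each event.

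\paragraph{Condition (c).}
Fix the sum and the sum of squares of three numbers. They then lie on a circle, on which the
sum of cubes is a constant plus a multiple of $\cos3\theta$. Its only local minima have the two
largest numbers equal. This has two consequences.

First, among $k$ real numbers $\delta_i$ with zero sum and fixed sum of squares,
$\sum\delta_i^3$ is smallest when the $k-1$ largest are equal. Together with the symmetry
$\delta\to-\delta$, this gives the classical skewness bound \cite{Wil},
\begin{equation}\label{eq:skew}
\Big|\sum_i\delta_i^3\Big|\le c_k\Big(\sum_i\delta_i^2\Big)^{3/2}.
\end{equation}
For $k=n$ and $\delta_i=\lambda_i-1/n$, we get $|B_n|\le c_nA_n^{3/2}\le c_n\sqrt{A_nR_n}$ on
each event. The Cauchy--Schwarz inequality for $\sigma$ then proves (c) for $k=n$.

Second, a spectrum that minimizes $p_3$ at fixed $p_2<1$ consists of $j$ equal entries $a$, one
further entry in $(0,a]$, and zeros. It has $p_2\le a<1/j$. If $p_2\ge1/k$, it therefore has at
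most $k$ nonzero entries, and \eqref{eq:skew} applies with $\delta_i=\lambda_i-1/k$. The same is
true when $p_2=1$. Hence every event with $A_k\ge0$ satisfies $-B_k\le c_kA_k^{3/2}$.

We claim that every event obeys
\begin{equation}\label{eq:lin3}
-B_k\le\frac{c_k}{2}\Big(\xi A_k+\frac{R_k}{\xi}\Big)
\qquad\text{for }0<\xi\le\frac1{\sqrt{k(k-1)}} .
\end{equation}
For $A_k\ge0$ this follows from the previous bound, from $R_k\ge A_k^2$, and from the
inequality of arithmetic and geometric means. For $A_k<0$, use $p_3\ge p_2^2$ to get
$B_k\ge A_k^2-A_k/k\ge|A_k|/k$. Since $c_k\xi/2<1/k$ and $R_k\ge0$, \eqref{eq:lin3} holds
again. Being linear, it holds for every $\sigma$.

Now suppose that the averaged moments have $\frac1k\le p_2\le\frac1{k-1}$ and $B_k<0$. By (a),
$A_k>0$, and $\xi=-B_k/(c_kA_k)$ lies in the range allowed in \eqref{eq:lin3}. With this
choice, \eqref{eq:lin3} becomes $B_k^2\le c_k^2A_kR_k$. This completes the proof of
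Theorem~\ref{thm:three}.

\begin{thebibliography}{99}

\bibitem{HM} D.~M.~Hofman and J.~Maldacena, \emph{Conformal collider physics: energy and charge
correlations}, JHEP \textbf{05} (2008) 012, arXiv:0803.1467.

\bibitem{BBHPZ} A.~Belin, N.~Borak, J.~Henriksson, R.~Piron and A.~Zhiboedov, \emph{Positivity
in energy correlators and the event distribution formula}, arXiv:2608.26246.

\bibitem{FW} G.~C.~Fox and S.~Wolfram, \emph{Observables for the analysis of event shapes in
$e^+e^-$ annihilation and other processes}, Phys. Rev. Lett. \textbf{41} (1978) 1581.

\bibitem{DKPZZ} R.~Dempsey, R.~Karlsson, S.~S.~Pufu, Z.~Zahraee and A.~Zhiboedov,
\emph{Conformal collider bootstrap in $\mathcal N=4$ SYM}, arXiv:2512.10796.

\bibitem{MMSWX} B.~Me\c{c}aj, I.~Moult, H.~Stoffels, M.~T.~Walters and Y.~Xin, \emph{The
EEC-Hedron: Positivity Bounds on Energy Correlators}, arXiv:2608.19322.

\bibitem{RRS} L.~Ricci, M.~Riembau and M.~Son, \emph{All the Positive Energy Correlators},
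arXiv:2611.31587.

\bibitem{BGMPV} D.~Bilyk, A.~Glazyrin, R.~Matzke, J.~Park and O.~Vlasiuk, \emph{Energy on
spheres and discreteness of minimizing measures}, arXiv:1908.10354.

\bibitem{MM} J.~W.~Moon and L.~Moser, \emph{On a problem of Tur\'an}, Publ. Math. Inst. Hungar.
Acad. Sci. \textbf{7} (1962) 283.

\bibitem{ABDR} J.~Acevedo, G.~Blekherman, S.~Debus and C.~Riener, \emph{The Wonderful Geometry
of the Vandermonde map}, arXiv:2303.09512.

\bibitem{Bol} B.~Bollob\'as, \emph{On complete subgraphs of different orders}, Math. Proc.
Cambridge Philos. Soc. \textbf{79} (1976) 19.

\bibitem{Wil} J.~E.~Wilkins, \emph{A note on skewness and kurtosis}, Ann. Math. Statist.
\textbf{15} (1944) 333.

\end{thebibliography}
\end{document}
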